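\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gp}{\dot{\gamma}}
\newcommand{\secbar}{\overline{\sec}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cont}{cont}

\begin{document}
\title[Triangle comparison for manifolds with density]{Triangle comparison and finiteness theorems for Riemannian manifolds with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Toponogov theorem for manifolds with a lower bound on weighted sectional curvature. The density enters only through its oscillation, and for a constant density the estimate is the classical one. As applications we extend Gromov's Betti number theorem, the Grove--Petersen--Wu finiteness theorem and the Grove--Shiohama sphere theorem to manifolds with density. We assume no upper curvature bound and no bound on the derivatives of the density.
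\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\geq 2$ and let $f$ be a smooth function on $M$. For an orthonormal pair $U,V$, Wylie \cite{W1} defined two weighted sectional curvatures,
\[
\sec_f(U,V)=\sec(U,V)+\Hess f(U,U),\qquad \secbar_f(U,V)=\sec_f(U,V)+df(U)^2 .
\]
Their traces in $V$ are Bakry--\'Emery Ricci tensors. A lower bound on $\sec_f$ is also a lower bound on $\secbar_f$, so we state all results for $\secbar_f$.

Much of classical comparison geometry extends to these curvatures. There are versions of the theorems of Synge, Frankel and Rauch, of Wilking's connectedness lemma, of the quarter-pinched sphere theorem and of Cheeger's finiteness theorem \cite{W1,W2,KW,KWY}. See \cite{EP,Xu} for recent work. However, the main topological consequences of a lower curvature bound alone rest on Toponogov's theorem. Wylie pointed out in \cite{W2} that no triangle comparison is available in the weighted setting, and to our knowledge none has been found since. The purpose of this paper is to prove one and to derive these consequences.

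For numbers $\kappa\in\mathbb{R}$ and $N\geq 1$ we consider the condition
\begin{equation}\label{Hyp}
\secbar_f\geq \max\{\kappa,N\kappa\},\qquad e^{2(\sup f-\inf f)}\leq N .
\end{equation}
When $\kappa\leq 0$ the first inequality is just $\secbar_f\geq\kappa$. Define an increasing homeomorphism $\Theta_N$ of $[0,\pi]$ by
\[
\sin\frac{\Theta_N(\theta)}{2}=\Big(1+\frac1N\cot^2\frac{\theta}{2}\Big)^{-\frac{1}{2N}} .
\]
Our main result is the following.

\begin{theorem}\label{Thm:Top}
Suppose that $(M,g,f)$ satisfies \eqref{Hyp}. Consider minimizing geodesics of positive length from $p$ to $x_1$ and from $p$ to $x_2$, meeting at angle $\theta$. If $\kappa>0$, assume that their total length is at most $\pi/\sqrt{\kappa}$. Let $\tilde\theta$ be the corresponding angle of the triangle with the same side lengths as $px_1x_2$ in the model plane of curvature $\kappa$. Then
\[
\tilde\theta\leq\Theta_N(\theta).
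\]
\end{theorem}

Since $\Theta_1$ is the identity, this is Toponogov's inequality when $f$ is constant. The function $\Theta_N$ is independent of the dimension, of the size of the triangle and of the derivatives of $f$. The examples in Section 3 show that a distortion of the angle is necessary for every $N>1$, and that no nontrivial estimate survives as $N\to\infty$.

The first application extends Gromov's theorem \cite{Gr}.

\begin{theorem}\label{Thm:Betti}
Suppose that $(M,g,f)$ satisfies \eqref{Hyp} with $\kappa\leq 0$. If $\kappa<0$, assume also that $\diam M\leq D$. Then, over any field,
\[
\sum_{i} b_i(M)\leq C(n,N,\kappa D^2).
\]
In particular, the total Betti number of a complete manifold with $\secbar_f\geq 0$ is bounded in terms of the dimension and the oscillation of $f$.
\end{theorem}

This cannot follow from Bakry--\'Emery Ricci comparison, since Sha and Yang \cite{SY} showed that positive Ricci curvature does not bound Betti numbers.

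Kennard, Wylie and Yeroshkin \cite{KWY} proved a finiteness theorem which, like Cheeger's, assumes a two-sided curvature bound. Our second application needs only the lower bound. For constant $f$ it is due to Grove, Petersen and Wu \cite{GP,GPW}.

\begin{theorem}\label{Thm:Fin}
Fix $n$, $N$, $\kappa\leq 0$ and $D,v>0$. The closed $n$-manifolds admitting a pair $(g,f)$ that satisfies \eqref{Hyp}, $\diam M\leq D$ and $\vol M\geq v$ belong to finitely many homotopy types. There are finitely many homeomorphism types if $n\neq 3$, and finitely many diffeomorphism types if $n\geq 5$.
\end{theorem}

The weighted quarter-pinched sphere theorems of \cite{W1,W2,KWY} use an upper curvature bound to control the injectivity radius. We can replace this bound by a condition on the diameter.

\begin{theorem}\label{Thm:Sphere}
Suppose that $M$ is closed and $(M,g,f)$ satisfies \eqref{Hyp} with $\kappa=1$. If $\diam M>\Theta_N(\pi/2)$, then $M$ is homeomorphic to a sphere.
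\end{theorem}

The threshold is less than $\pi$ for every $N$. For $N=1$ it is $\pi/2$, and we recover the theorem of Grove and Shiohama \cite{GS}.

The absence of a gradient bound is essential to the problem. By the formula for a conformal change, $\secbar_f\geq\kappa$ implies that $e^{-f}g$ has sectional curvature at least $e^f(\kappa-\frac12|\nabla f|^2)$. So if $|\nabla f|$ is bounded, Theorems \ref{Thm:Betti} and \ref{Thm:Fin} reduce to the classical ones. A bound on $f$ alone is the natural hypothesis in Bakry--\'Emery comparison geometry \cite{WW}, and it controls neither $|\nabla f|$ nor the curvature of $g$. We do not know whether the dependence on $N$ can be removed from Theorem \ref{Thm:Betti}.

The usual proofs of Toponogov's theorem follow the distance from one vertex along the opposite side. In the weighted case this produces the derivative of $f$ transverse to that side, which we cannot estimate. Instead, we keep $x_1$ and $x_2$ fixed and move the third vertex along the bisector of its angle. The transverse derivatives coming from the two sides then cancel. What remains is the derivative of $f$ in the direction of motion, and this can be integrated.

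The paper is organized as follows. Theorem \ref{Thm:Top} is proved in Section 2, and Section 3 contains the examples. Sections 4, 5 and 6 contain the proofs of Theorems \ref{Thm:Betti}, \ref{Thm:Fin} and \ref{Thm:Sphere}. In Section 7 we allow the gradient of $f$ to be replaced by a vector field.

\section{Triangle comparison}

Write $d_x=d(x,\cdot)$. A \emph{segment} is a unit speed minimizing geodesic, and a \emph{direction from $y$ to $x$} is the initial vector of a segment from $y$ to $x$. Let $\sn=\sn_\kappa$ be the solution of $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$, and let $\ct=\sn'/\sn$. We normalize $\inf f=0$ and set $u=e^f$. Then \eqref{Hyp} implies
\begin{equation}\label{Norm}
1\leq u^2\leq N,\qquad u^2\,\secbar_f\geq N\kappa .
\end{equation}

We begin with the weighted Hessian comparison. It comes from the second variation formula of \cite{W1}; see also \cite{KWY}. We include the proof because we need it in terms of support functions.

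\begin{lemma}\label{Lem:Hess}
Assume \eqref{Hyp}. Let $\gamma:[0,r]\to M$ be a segment from $x$ to $y\neq x$. There is a smooth function $\rho\geq d_x$, defined near $y$, such that $\rho(y)=r$, $\nabla\rho(y)=\gp(r)$ and
\begin{equation}\label{HessEq}
\Hess\rho\leq\big(df(\nabla\rho)+\sigma\big)\,(g-d\rho\otimes d\rho)\quad\text{at }y .
\end{equation}
The number $\sigma$ can be chosen in any of the following ways.
\begin{enumerate}
\item[(a)] If $\kappa\leq0$, or if $\kappa>0$ and $r<\pi/\sqrt\kappa$, then $\sigma=Nu(y)^{-2}\ct(r)$.
\item[(b)] If $\kappa\leq 0$, then $\sigma=\dot s(r)/s(r)+N|\kappa|r$, where $s(t)=\int_0^t u(\gamma)^{-2}$.
\item[(c)] If $\kappa=1$ and $r>\pi/2$, then $\sigma<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function with $\chi(0)=0$ and $\chi(r)=1$, and put $\psi=\chi\,u(\gamma)/u(y)$. Extend $W\in T_yM$ to a parallel field along $\gamma$. For small $W$, let $\rho(\exp_yW)$ be the length of the curve $t\mapsto\exp_{\gamma(t)}(\psi W)$. Then $\rho\geq d_x$, and the first variation formula gives $\nabla\rho(y)=\gp(r)$. The second variation formula shows that $\Hess\rho(W,W)$ depends only on the part of $W$ perpendicular to $\gp$. For a unit vector $W\perp\gp$ it equals
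\[
\int_0^r\dot\psi^2-\psi^2\sec(\gp,W)\,dt .
\]
Along $\gamma$ we have $\sec(\gp,W)=\secbar_f(\gp,W)-\ddot u/u$ and
\[
u(y)^2\big(\dot\psi^2+\psi^2\ddot u/u\big)=u^2\dot\chi^2+\frac{d}{dt}\big(\chi^2u\dot u\big).
\]
By \eqref{Norm}, inequality \eqref{HessEq} therefore holds with
\[
\sigma=u(y)^{-2}\int_0^r u^2\dot\chi^2-N\kappa\chi^2\,dt .
\]
For (a) take $\chi=\sn(t)/\sn(r)$ and use $u^2\leq N$. For (b) take $\chi=s(t)/s(r)$. For (c) take $\chi=\sin(\pi t/2r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Top}]
Write $d_i=d_{x_i}$ and $c=d(x_1,x_2)$. If $c=|d_1(p)-d_2(p)|$, then $\tilde\theta=0$ and there is nothing to prove. Otherwise fix $c'$ with $|d_1(p)-d_2(p)|<c'<c$, and fix $\varepsilon>0$. The set
\[
K=\{\,d_1+d_2\leq d_1(p)+d_2(p),\quad |d_1-d_2|\leq c'\,\}
\]
is compact. It contains $p$, but neither $x_1$ nor $x_2$.

For $y\in K$, let $\vartheta(y)$ be the smallest angle between a direction from $y$ to $x_1$ and a direction from $y$ to $x_2$. The function $\vartheta$ is lower semicontinuous. It is positive on $K$, since $\vartheta=0$ would force $|d_1-d_2|=c$. Define
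\[
Q=u^{-2}\cot^2\frac{\vartheta}{2},\qquad
S=\frac{\sn\big(\frac{c'+d_1-d_2}{2}\big)\sn\big(\frac{c'-d_1+d_2}{2}\big)}{\sn(d_1)\sn(d_2)} .
\]
By the half-angle formula, $S$ is the squared sine of half the angle opposite $c'$ in the model triangle with sides $d_1,d_2,c'$. In particular $0\leq S\leq1$. The function
\[
G=(1+Q)\,S^N e^{-\varepsilon(d_1+d_2)}
\]
is upper semicontinuous on $K$, so it attains its maximum at some point $y$. Since $G(p)>0$, we have $|d_1-d_2|<c'$ at $y$. We claim that $\vartheta(y)=\pi$.

Suppose instead that $\vartheta(y)=2\alpha<\pi$. Let $v_1,v_2$ be directions realizing this angle, and let $\nu$ be the unit vector with $v_1+v_2=2\cos\alpha\;\nu$. Set
\[
\beta(t)=\exp_y(t\nu),\qquad f'=df(\nu),\qquad H=\ct(d_1(y))+\ct(d_2(y)).
\]
We have $H\geq0$. For $\kappa>0$ this uses $d_1+d_2\leq\pi/\sqrt\kappa$.

Every direction from $y$ to $x_1$ makes an angle of at least $\alpha$ with $\nu$, since otherwise its angle with $v_2$ would be less than $2\alpha$. The same holds for $x_2$. The first variation formula gives, for $t\downarrow 0$,
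\begin{equation}\label{First}
d_i(\beta(t))=d_i(y)-t\cos\alpha+o(t),\qquad i=1,2 .
\end{equation}
Thus $\beta(t)\in K$ for small $t>0$, and
\begin{equation}\label{SEq}
\log S(\beta(t))=\log S(y)+tH\cos\alpha+o(t).
\end{equation}

To estimate $Q$, let $\rho_1,\rho_2$ be the support functions from Lemma \ref{Lem:Hess}(a) with $\nabla\rho_i(y)=-v_i$. Their constants satisfy $\sigma_1+\sigma_2\leq NH$. Moreover,
\[
df(\nabla\rho_1)+df(\nabla\rho_2)=-2f'\cos\alpha ,
\]
so only the derivative of $f$ along $\beta$ appears in the sum of the two Hessian estimates. We obtain
\[
(d_1+d_2)(\beta(t))-(d_1+d_2)(y)\leq-2t\cos\alpha-mt^2+o(t^2),
\]
where $m=\sin^2\alpha\,(f'\cos\alpha-NH/2)$.

On the other hand, put $z(t)=\cos\big(\vartheta(\beta(t))/2\big)$. The right derivative of the Lipschitz function $(d_1+d_2)\circ\beta$ at $t$ is $-g(\dot\beta,w_1+w_2)$ for some directions $w_i$ from $\beta(t)$ to $x_i$. It is therefore at least $-2z(t)$. Combining the two estimates gives
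\[
\int_0^t\big(z-\cos\alpha\big)\geq\tfrac12mt^2+o(t^2).
\]
Hence there is a sequence $t_j\downarrow0$ with $z(t_j)\geq\cos\alpha+mt_j+o(t_j)$.

Now $Q=u^{-2}z^2/(1-z^2)$ along $\beta$, and this is increasing in $z$. With $u=u(y)$ we find
\begin{align*}
Q(\beta(t_j))&\geq Q(y)+t_ju^{-2}\Big(\frac{2m\cos\alpha}{\sin^4\alpha}-2f'\cot^2\alpha\Big)+o(t_j)\\
&=Q(y)-t_jNH\cos\alpha\,\big(Q(y)+u^{-2}\big)+o(t_j).
\end{align*}
Since $u\geq1$ and $H\geq0$, it follows that
\[
\log\big(1+Q(\beta(t_j))\big)\geq\log\big(1+Q(y)\big)-t_jNH\cos\alpha+o(t_j).
\]
Together with \eqref{First} and \eqref{SEq}, this yields
\[
\log G(\beta(t_j))\geq\log G(y)+2\varepsilon t_j\cos\alpha+o(t_j).
\]
This contradicts the choice of $y$ and proves the claim.

Thus $Q(y)=0$ and $G(p)\leq G(y)\leq1$. Letting $\varepsilon\to0$ and $c'\to c$, we get
\[
(1+Q(p))\sin^{2N}(\tilde\theta/2)\leq1 .
\]
Finally, $Q(p)\geq N^{-1}\cot^2(\theta/2)$, because $\vartheta(p)\leq\theta$ and $u(p)^2\leq N$.
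\end{proof}

\begin{remark}
The proof uses \eqref{Hyp} only on the set $\{d_1+d_2\leq d_1(p)+d_2(p)\}$, which contains every segment from one of its points to $x_1$ or $x_2$. So it is enough to measure the oscillation of $f$ on this set.
\end{remark}

We will also need two volume estimates. Estimates of this kind are well known \cite{WW,WY}. Let $J(w,r)\,dr\,dw$ be the Riemannian measure in polar coordinates at a point $p$, with $J=0$ beyond the cut locus.

\begin{lemma}\label{Lem:Vol}
Under the hypotheses of Theorem \ref{Thm:Betti} we have
\[
\vol B(p,2r)\leq C(n,N,\kappa D^2)\vol B(p,r),\qquad
J(w,r)\leq\big(Nr\,e^{N|\kappa|r^2/2}\big)^{n-1}.
\]
\end{lemma}

\begin{proof}
Before the cut locus, $d_p$ is smooth, and tracing \eqref{HessEq} gives $\partial_r\log J\leq(n-1)(\partial_rf+\sigma)$. By (a), the function $J/(u\sn^N)^{n-1}$ is nonincreasing in $r$. Hence $J(w,2r)\leq C\,J(w,r)$, and the first estimate follows by integration. By (b), the function $J^{1/(n-1)}e^{-N|\kappa|r^2/2}/(us)$ is nonincreasing. Its limit at $r=0$ is $u(p)$. The second estimate follows because $s\leq r$ and $u^2\leq N$.
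\end{proof}

\section{Example}

The following examples show that the hypothesis $\secbar_f\geq0$ with bounded $f$ allows a definite amount of hyperbolic geometry at any scale.

\begin{proposition}\label{Prop:Ex}
Let $R>0$ and $N>\cosh^2R$. There is a complete metric with density on $\mathbb{R}^n$ that satisfies \eqref{Hyp} with $\kappa=0$ and contains an isometrically embedded ball of radius $R$ from hyperbolic space.
\end{proposition}

\begin{proof}
Choose a smooth, convex, nonincreasing function $W$ on $[0,\infty)$ with $W(z)=1-z$ for $z\leq\tanh^2R$ and $W(z)=1/N$ for $z\geq1$. For $s\geq0$ define
\[
u=W(s^2)^{-1/2},\qquad dr=u^2\,ds,\qquad \phi=su ,
\]
with $r=0$ at $s=0$. Let $g=dr^2+\phi^2g_{S^{n-1}}$ and $f=\log u$. For $r\leq R$ we have $s=\tanh r$, $u=\cosh r$ and $\phi=\sinh r$.

By the test for warped products in \cite[Section 3]{KW}, $\secbar_f\geq0$ holds if the three quantities
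\[
-\frac{\phi''}{\phi}+\frac{u''}{u},\qquad
-\frac{\phi''}{\phi}+\frac{u'\phi'}{u\phi},\qquad
\frac{1-(\phi')^2}{\phi^2}+\frac{u'\phi'}{u\phi}
\]
are nonnegative, where primes denote $d/dr$. We have $u\phi'-u'\phi=1$, so the first quantity vanishes. With $P=\phi'/u$, the other two are $-uP'/\phi$ and $(1-P)/\phi^2$. In terms of $z=s^2$ we have $P=W-z\,dW/dz$. This function starts at $1$ and is nonincreasing because $W$ is convex.

Finally, $\phi$ is increasing, so the radial retraction onto $\{r\leq R\}$ does not increase lengths. The hyperbolic ball is therefore embedded as a metric space.
\end{proof}

Two radii of the hyperbolic ball meeting at angle $\theta\in(0,\pi)$ have Euclidean comparison angle
\[
\tilde\theta=\theta+\tfrac16R^2\sin\theta+O(R^4)\quad\text{as }R\to0,
\]
while $\tilde\theta\to\pi$ as $R\to\infty$. So the distortion in Theorem \ref{Thm:Top} must be at least of order $N-1$ for $N$ near $1$, and no estimate independent of $N$ is possible.

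Outside a compact set, $f$ is constant and $g$ is a cone of slope $N^{-1/2}$. Close this cone with a convex cap at a large radius $L$, and rescale distances by $1/L$. This gives metrics on $S^n$ that satisfy the hypotheses of Theorem \ref{Thm:Fin} with fixed constants. They have sectional curvature $-L^2$ on an open set, and $\sup|\nabla f|$ is of order $L$.

\section{Critical points of the distance function and Betti numbers}

Following Grove and Shiohama \cite{GS}, we call a point $q\neq p$ \emph{critical for $p$} if every nonzero vector at $q$ makes an angle of at most $\pi/2$ with some direction from $q$ to $p$. If there are no critical points with $a\leq d_p\leq b$, then the inclusion $B(p,a)\subset B(p,b)$ is a homotopy equivalence \cite{Ch}.

In this section we assume the hypotheses of Theorem \ref{Thm:Betti}, and constants depend only on $n$, $N$ and $\kappa D^2$. The key point is that the distorted comparison still limits the number of scales at which critical points occur.

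\begin{lemma}\label{Lem:Crit}
There is a constant $k_0$ such that, if $q_1,\dots,q_k$ are critical for $p$ and $d(p,q_{i+1})\geq2d(p,q_i)$ for all $i$, then $k\leq k_0$.
\end{lemma}

\begin{proof}
Fix $i<j$. Put $a=d(p,q_i)$, $b=d(p,q_j)$, $c=d(q_i,q_j)$ and $l=(a+b+c)/2$. Let $\tilde\theta_p$ and $\tilde\theta_q$ be the comparison angles of the triangle $pq_iq_j$ at $p$ and $q_i$. Since $q_i$ is critical, Theorem \ref{Thm:Top} gives $\tilde\theta_q\leq\Theta_N(\pi/2)<\pi$. The half-angle formulas read
\[
\sin^2\frac{\tilde\theta_p}{2}=\frac{\sn(l-a)\sn(l-b)}{\sn(a)\sn(b)},\qquad
\cos^2\frac{\tilde\theta_q}{2}=\frac{\sn(l)\sn(l-b)}{\sn(a)\sn(c)} .
\]
Since $b\geq2a$, we have $c\geq b/2$, $l-a\geq b/2$ and $l\leq3b/2$. Therefore
\[
\sin\frac{\tilde\theta_p}{2}\geq\frac{\sn(b/2)}{\sn(3b/2)}\cos\frac{\Theta_N(\pi/2)}{2}.
\]
The right side is bounded below by a positive constant. By Theorem \ref{Thm:Top} again, so is the angle between any two directions from $p$ to $q_i$ and $q_j$. This bounds $k$.
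\end{proof}

The rest of the proof is Gromov's argument \cite{Gr,Ch}, which we include to show that nothing else is needed. For $U\subset V$, let $b(U,V)$ be the rank of $H_*(U)\to H_*(V)$. Put $\cont(p,r)=b(B(p,r),B(p,5r))$.

\begin{lemma}\label{Lem:Cover}
There is a constant $C\geq1$ such that, for all $p$ and $r$, we have $\cont(p,r)\leq C\cont(p',r')$ for some $p'\in B(p,r)$ and $r'\leq r/100$.
\end{lemma}

\begin{proof}
Let $r_0=10^{-n-2}r$. By Lemma \ref{Lem:Vol}, we can cover $B(p,r)$ by a bounded number $m$ of balls $B(p_j,r_0)$ with centers in $B(p,r)$. For $0\leq i\leq n+1$ and nonempty $I\subset\{1,\dots,m\}$, put
\[
U^i=\bigcup_jB(p_j,10^ir_0),\qquad U^i_I=\bigcap_{j\in I}B(p_j,10^ir_0).
\]
Then $\cont(p,r)\leq b(U^0,U^{n+1})$.

The Mayer--Vietoris spectral sequence gives a natural filtration $0=F_{-1}\subset\dots\subset F_n=H_*(U^i)$, in which $F_k/F_{k-1}$ is a subquotient of $\bigoplus_{|I|=k+1}H_*(U_I^i)$. So the inclusion $U^i\subset U^{i+1}$ sends a subspace of $F_{n-i}$ into $F_{n-i-1}$, and this subspace has codimension at most $\sum_{|I|=n-i+1}b(U_I^i,U_I^{i+1})$. Composing these inclusions gives
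\[
b(U^0,U^{n+1})\leq\sum_{i=0}^n\ \sum_{|I|=n-i+1}b(U_I^i,U_I^{i+1}).
\]
If $U_I^i$ is nonempty and $j\in I$, then
\[
U_I^i\subset B(p_j,10^ir_0)\subset B(p_j,5\cdot10^ir_0)\subset U_I^{i+1}.
\]
Each nonzero term is therefore at most some $\cont(p_j,10^ir_0)$ with $i\leq n$, and we can take $C=2^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Betti}]
Fix $p_0$. By Lemma \ref{Lem:Crit}, its critical points lie in a bounded set. Hence $\sum b_i(M)=\cont(p_0,r_0)$ for large $r_0$. We define pairs $(p_j,r_j)$ inductively.

Suppose that some $p'\in B(p_j,2r_j)$ has no critical points at distances in $[r_j/10,3r_j]$. Then set $(p_{j+1},r_{j+1})=(p',r_j/10)$. Since $B(p_j,r_j)\subset B(p',3r_j)\subset B(p_j,5r_j)$, we have
\[
\cont(p_j,r_j)\leq\dim H_*(B(p',3r_j))=\cont(p_{j+1},r_{j+1}).
\]
If there is no such $p'$, call $j$ a \emph{covering step}, and choose $(p_{j+1},r_{j+1})$ by Lemma \ref{Lem:Cover}.

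The balls $B(p_j,5r_j)$ are nested. For some $l$, the number $5r_l$ is less than the injectivity radius at $p_l$, and then $\cont(p_l,r_l)=1$. For each covering step $j<l$ we have $p_l\in B(p_j,2r_j)$. So $p_l$ has a critical point at a distance in $[r_j/10,3r_j]$. Since the radius drops by a factor of at least $100$ at each covering step, Lemma \ref{Lem:Crit} shows that there are at most $k_0$ such steps. Thus $\sum b_i(M)\leq C^{k_0}$.
\end{proof}

\section{Finiteness}

In this section we assume the hypotheses of Theorem \ref{Thm:Fin}, and constants depend only on $n,N,\kappa,D,v$. As in \cite{GP}, the goal is a uniform contractibility estimate, which we obtain by deforming a neighborhood of the diagonal of $M\times M$.

The argument of \cite{GP} needs an accurate comparison for angles near $\pi/2$, and Theorem \ref{Thm:Top} is too coarse for that. We therefore replace segments between nearby points by the minimizers of a perturbed energy. These curves bend in exactly the way needed to cancel the term $df(\nabla\rho)$ in \eqref{HessEq}.

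\begin{lemma}\label{Lem:Flow}
There are constants $R_0,C>0$ with the following property. For each $R\leq R_0$ there is a homotopy of $M\times M$ which starts at the identity, has tracks of length at most $CR$, and ends at a map taking $\{d\leq R\}$ into $\{d\leq R/2\}$.
\end{lemma}

\begin{proof}
We first choose constants. By Lemma \ref{Lem:Vol}, there is $r_0>0$ such that every ball of radius $2r_0$ has volume at most $v/4$. Suppose that $E\subset M\setminus\{p\}$ is compact with $\vol E\geq v/4$, and let $V$ be the set of directions from $p$ to points of $E$. The same lemma bounds the measure $|V|$ from below. So $V$ cannot concentrate near an equator, and there is a constant $\eta\in(0,1]$ such that
\begin{equation}\label{Spread}
\frac{1}{|V|}\int_V|g(w,\xi)|\,dw\geq\eta|\xi|\qquad\text{for all }\xi\in T_pM .
\end{equation}
Define $\ell$ by $R=2\sqrt{2N}\,\ell$, and let $k=\eta\ell/(4N)$. Note that $4Nk^2\leq\ell^2$.

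\emph{The action.} For $p,q\in M$ set
\[
\mathcal A(p,q)=\min_{\gamma,\tau}\int_0^1u^{-2}|\gp|^2+\lambda^2u^2\,dt,\qquad\lambda(t)=k(\tau-t),
\]
where $\gamma$ ranges over $H^1$ curves from $p$ to $q$ and $\tau$ ranges over $\mathbb{R}$. The function $\mathcal A$ is continuous and symmetric, and $d^2/N\leq\mathcal A\leq d^2+Nk^2$. Therefore
\begin{equation}\label{Sandwich}
\{d\leq R\}\subset\{\mathcal A\leq9N\ell^2\},\qquad\{\mathcal A\leq2\ell^2\}\subset\{d\leq R/2\}.
\end{equation}
Minimizers exist by the direct method. They are smooth and satisfy
\begin{equation}\label{EL}
\nabla_{\gp}\gp=2\,df(\gp)\,\gp-\big(|\gp|^2-\lambda^2u^4\big)\nabla f,\qquad\int_0^1\lambda u^2\,dt=0 .
\end{equation}
The second equation shows that $\lambda$ changes sign, so $|\lambda|\leq k$. By the first equation, the quantity $u^{-2}|\gp|^2-\lambda^2u^2$ has derivative $2k\lambda u^2$. It follows that $\big|u^{-2}|\gp|^2-\mathcal A(p,q)\big|\leq4Nk^2$. Thus, if $(p,q)$ lies in the compact set
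\[
Z=\{2\ell^2\leq\mathcal A\leq9N\ell^2\},
\]
then every minimizer satisfies
\begin{equation}\label{Speed}
\ell\leq|\gp|\leq4N\ell .
\end{equation}

\emph{Distance functions along a minimizer.} Let $(p,q)\in Z$, let $(\gamma,\tau)$ be a minimizer, and let $d(x,p)\geq2r_0$. If $R_0$ is small, then $d_x\geq r_0$ on $\gamma$. We claim that
\[
h(t)=d_x(\gamma(t))+\int_0^t\lambda u^2
\]
has no interior local minimum. Suppose that it has one. Replace $d_x$ by a support function $\rho$ from Lemma \ref{Lem:Hess}(a). The resulting smooth function $\bar h$ has a local minimum at the same time, and there $d\rho(\gp)=-\lambda u^2$. In particular, $|\gp|^2-\lambda^2u^4\geq 0$ is the squared length of the part of $\gp$ perpendicular to $\nabla\rho$. By \eqref{HessEq} and \eqref{EL}, at this time
\begin{align*}
\bar h''&\leq\big(df(\nabla\rho)+\sigma\big)\big(|\gp|^2-\lambda^2u^4\big)-2\lambda u^2df(\gp)-\big(|\gp|^2-\lambda^2u^4\big)df(\nabla\rho)\\
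&\qquad-ku^2+2\lambda u^2df(\gp)\\
&=\sigma\big(|\gp|^2-\lambda^2u^4\big)-ku^2\ \leq\ 16N^3\ct(r_0)\,\ell^2-\frac{\eta\ell}{4N}.
\end{align*}
This is negative if $R_0$ is small, which proves the claim. By \eqref{EL} we have $h(0)=d_x(p)$ and $h(1)=d_x(q)$. Hence
\begin{equation}\label{Quasi}
h\geq\min\{d_x(p),d_x(q)\}.
\end{equation}

\emph{A direction of descent.} Exchanging $p$ and $q$ if necessary, we may assume that $\{x:d_x(p)\leq d_x(q)\}$ has volume at least $v/2$. Let $E$ be this set with $B(p,2r_0)$ removed, and let $V$ be as above. For $x\in E$, inequality \eqref{Quasi} says that $h\geq h(0)$. By the first variation formula,
\[
g(w,\gp(0))\leq\lambda(0)u(p)^2\leq Nk\qquad\text{for all }w\in V .
\]
Let $\bar w$ be the mean of $V$. Using $a=2\max\{a,0\}-|a|$ together with \eqref{Spread} and \eqref{Speed}, we obtain
\[
g(\bar w,\gp(0))\leq2Nk-\eta|\gp(0)|\leq-\eta\ell/2 .
\]
The vector $\bar w$ does not depend on the minimizer.

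Moving the endpoints of a minimizer $\gamma$ gives a smooth upper support function for $\mathcal A$ at $(p,q)$, with differential
\[
\omega_\gamma(W_0,W_1)=2u(q)^{-2}g(\gp(1),W_1)-2u(p)^{-2}g(\gp(0),W_0).
\]
We have shown that $\omega_\gamma(-\bar w,0)\leq-\eta\ell/N$ for every minimizer $\gamma$. By \eqref{EL} and \eqref{Speed}, the minimizers with endpoints in $Z$ form a compact set in the $C^1$ topology. A partition of unity therefore gives a smooth vector field $W$ on $M\times M$ with $|W|\leq1$ and $\omega_\gamma(W)\leq-\eta\ell/(2N)$ for all these minimizers.

While a trajectory of $W$ is in $Z$, the function $\mathcal A$ decreases along it at a rate of at least $\eta\ell/(2N)$. So the flow for time $18N^2\ell/\eta$ takes $\{\mathcal A\leq9N\ell^2\}$ into $\{\mathcal A\leq2\ell^2\}$. The lemma follows from \eqref{Sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Fin}]
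Let $R\leq R_0$. Concatenate the homotopies of Lemma \ref{Lem:Flow} for $R,R/2,R/4,\dots$, and stop once the scale is below the injectivity radius of $M$. A pair $(p,q)$ with $q\in B(p,R)$ moves along a path of length at most $2CR$ to a pair joined by a unique segment. Follow the track of $q$, then this segment, and then the track of $p$ backwards. This gives a path from $q$ to $p$ that depends continuously on $q$ and has length at most $(4C+1)R$. Hence $B(p,R)$ is contractible in $B(p,(4C+2)R)$.

Our manifolds thus have a common local contractibility function. By Lemma \ref{Lem:Vol} they form a precompact class in the Gromov--Hausdorff topology. A precompact class of closed $n$-manifolds with a common contractibility function contains finitely many homotopy types \cite{Pe}, and finitely many homeomorphism types if $n\neq3$ \cite{GPW,Fe}. A closed topological manifold of dimension at least five has finitely many smooth structures \cite{KS}.
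\end{proof}

\section{Positive curvature}

In this section $M$ is closed and \eqref{Hyp} holds with $\kappa=1$. Besides Theorem \ref{Thm:Top}, we use convexity with respect to the metric $\tilde g=u^{-2}g$, an idea from \cite{KWY}.

\begin{lemma}\label{Lem:Null}
For $x\in M$ and $r>\pi/2$, the inclusion of $\{d_x\geq r\}$ in $M$ is null-homotopic.
\end{lemma}

\begin{proof}
A nonconstant $\tilde g$-geodesic $\gamma$ satisfies $\nabla_{\gp}\gp=2df(\gp)\gp-|\gp|^2\nabla f$. Let $\rho$ be a support function from Lemma \ref{Lem:Hess}(c) at a point of $\gamma$ where $d_x>\pi/2$. If $(\rho\circ\gamma)'=0$ at that point, then
\begin{equation}\label{Strict}
(\rho\circ\gamma)''\leq\sigma|\gp|^2<0 .
\end{equation}
So $d_x\circ\gamma$ has no interior local minimum with value greater than $\pi/2$.

Choose $\delta$ less than the injectivity radius of $\tilde g$, and so small that the closed $\tilde g$-balls of radius $\delta$ centered in $\{d_x\geq r\}$ lie in $\{d_x>\pi/2\}$. Let $y\in\{d_x\geq r\}$ be critical for $x$, and let $\gamma$ be a $\tilde g$-geodesic starting at $y$. Some support function at $y$ has $(\rho\circ\gamma)'(0)\leq0$. By \eqref{Strict}, $d_x(\gamma(t))<d_x(y)$ for small $t>0$. As there are no interior minima, this inequality persists. Hence $y$ is the strict maximum of $d_x$ on the closed $\tilde g$-ball of radius $\delta$ about $y$.

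It follows that there are finitely many such points $y_j$, and that their closed $\tilde g$-balls $B_j$ of radius $\delta/2$ are disjoint. Choose smaller balls $B_j'$ about $y_j$ with $\inf_{B_j'}d_x>\max_{\partial B_j}d_x$. There is a smooth vector field along which $d_x$ is nondecreasing, and increases at a definite rate on $\{d_x\geq r\}\setminus\bigcup B_j'$. Every trajectory starting in $\{d_x\geq r\}$ enters some $B_j'$ within a fixed time, and it cannot leave $B_j$ afterwards. So the flow deforms $\{d_x\geq r\}$ into a disjoint union of balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Sphere}]
Choose $p,q$ with $c=d(p,q)>\Theta_N(\pi/2)\geq\pi/2$, and let $K_r=\{d_p\leq r,\ d_q\leq r\}$. For $y\in K_{\pi/2}$, the spherical comparison angle at $y$ of the triangle $pyq$ satisfies
\[
\cos\tilde\theta=\frac{\cos c-\cos d_p(y)\cos d_q(y)}{\sin d_p(y)\sin d_q(y)}\leq\cos c .
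\]
Thus $\tilde\theta>\Theta_N(\pi/2)$. By Theorem \ref{Thm:Top}, every direction from $y$ to $p$ makes an angle greater than $\pi/2$ with every direction from $y$ to $q$. By compactness the same is true on $K_r$ for some $r\in(\pi/2,c)$.

At each point of $K_r$, the directions to $q$ and the negatives of the directions to $p$ therefore lie in a common open half-space. A partition of unity gives a smooth vector field along which, near $K_r$, $d_p$ increases at a definite rate and $d_q$ decreases. Fix $r'\in(\pi/2,r)$. Multiply the field by a nonnegative cutoff function that equals $1$ on $\{d_p\leq r'\}$ and vanishes on $\{d_p\geq r\}$. The resulting flow preserves $\{d_q\leq r\}$, and it carries this set into $\{d_p\geq r'\}$ in finite time.

By Lemma \ref{Lem:Null}, $M$ is covered by two open sets, $\{d_q<r\}$ and $\{d_q>r'\}$, whose inclusions are null-homotopic. It is classical that such a closed manifold is a homotopy sphere. Indeed, $\pi_1(M)$ is free by van Kampen's theorem, and cup products of classes of positive degree vanish. Poincar\'e duality then gives $H^1(M;\mathbb{Z}_2)=0$, so $M$ is simply connected. It also shows that $M$ is a homology sphere over every field. The theorem now follows from the Poincar\'e conjecture, proved by Smale, Freedman and Perelman.
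\end{proof}

\section{Vector fields}

The curvature in \cite{W2} is defined for an arbitrary vector field $X$, by $\sec_X(U,V)=\sec(U,V)+\frac12L_Xg(U,U)$. As before, put $\secbar_X(U,V)=\sec_X(U,V)+g(X,U)^2$. Our results for $\kappa\leq0$ extend to any field that differs from the gradient of a bounded function by a bounded field. No derivative of $X$ has to be controlled.

\begin{proposition}
Let $X=\nabla f+Y$, where $|Y|\leq\Lambda$ and $e^{2(\sup f-\inf f)}\leq N$. Suppose that $\secbar_X\geq\kappa$ with $\kappa\leq0$. Then Theorems \ref{Thm:Top}, \ref{Thm:Betti} and \ref{Thm:Fin} hold with this hypothesis in place of \eqref{Hyp}, and with $(N,\kappa)$ replaced by $(3N,\kappa')$, where $\kappa'=\kappa-\Lambda^2$.
\end{proposition}

\begin{proof}
In the proof of Lemma \ref{Lem:Hess}, put $\varphi=g(X,\gp)$ and use the identity
\[
\dot\psi^2+\psi^2(\dot\varphi+\varphi^2)=(\dot\psi-\varphi\psi)^2+\frac{d}{dt}(\varphi\psi^2).
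\]
This gives \eqref{HessEq} with
\[
\sigma=\Lambda+u(y)^{-2}\int_0^ru^2\Big(\big(|\dot\chi|+\Lambda|\chi|\big)^2+|\kappa|\chi^2\Big)dt .
\]
Taking $\chi=\sn_{\kappa'}(t)/\sn_{\kappa'}(r)$ and using $\ct_{\kappa'}\geq\Lambda$, we get $\sigma\leq3N\ct_{\kappa'}(r)$. Taking $\chi=s(t)/s(r)$, we get $\sigma\leq\dot s(r)/s(r)+(N+1)\Lambda+N|\kappa'|r$.

For nonpositive $\kappa$, the arguments of Sections 2, 4 and 5 use only upper bounds for $\sigma$ of these two types, together with $1\leq u^2\leq N$. The additional constant $(N+1)\Lambda$ only changes the upper bound for $J$ in Lemma \ref{Lem:Vol} by a bounded factor.
\end{proof}

\end{document}
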